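\documentclass[11pt,a4paper]{amsart}

\usepackage{amssymb,amsmath,amsthm}
\usepackage[in]{fullpage}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{example}{Example}

\newcommand{\B}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\calG}{\mathcal{G}}
\newcommand{\calL}{\mathcal{L}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\calP}{\mathcal{P}}
\newcommand{\Q}{\mathcal{Q}}
\newcommand{\R}{\mathcal{R}}
\newcommand{\calU}{\mathcal{U}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\Y}{\mathcal{Y}}
\newcommand{\X}{\mathbb{X}}
\newcommand{\kk}{\Bbbk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\In}{in}
\DeclareMathOperator{\Sym}{Sym}
\newcommand{\PL}{\textsl{PreLie}}
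\newcommand{\NAP}{\textsl{NAP}}
\newcommand{\Br}{\textsl{Br}}
\newcommand{\uCom}{\textsl{uCom}}
\newcommand{\uAss}{\textsl{uAss}}

\begin{document}

\title{Enriched forests and freeness of enriched pre-Lie operads}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Dotsenko and Foissy found conditions under which a map $\B\to\calC$ of connected Hopf cooperads makes the enriched pre-Lie operad $\PL_\calC$ a free left, or a free right, module over $\PL_\B$. We give a short proof of their theorem. It examines only the root of a tree, and obtains both statements from the same induction on arity, with no auxiliary operad and no factorisation of trees. The method also shows that when $\calC(1)$ is one-dimensional, freeness on both sides holds for every Hopf subcooperad $\B$.
\end{abstract}

\keywords{operad, pre-Lie algebra, brace algebra, Hopf cooperad, free module}

\maketitle

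\section{Introduction}

Chapoton and Livernet \cite{CL} described the operad of pre-Lie algebras by means of insertions of labelled rooted trees, and the operad of brace algebras has a similar description with planar trees. Calaque and Willwacher \cite{CW} placed these two operads in one family. To a Hopf cooperad $\calC$ they attach an operad $\PL_\calC$ of rooted trees with vertices decorated by $\calC$; the cooperads $\uCom^*$ and $\uAss^*$ give the pre-Lie operad and the brace operad. Foissy \cite{F} proved that free brace algebras are free pre-Lie algebras. Dotsenko and Foissy \cite[Th.~3]{DF} then obtained criteria for $\PL_\calC$ to be free over $\PL_\B$, on the left and on the right, for a general map $\B\to\calC$. Their left criterion extends Foissy's theorem, and their right criterion yields Poincar\'e--Birkhoff--Witt theorems in the sense of \cite{DT}.

The proof in \cite{DF}, which is the only proof of the general statement known to us, has three stages. An enriched version of Livernet's operad $\NAP$ \cite{L} is introduced. Two freeness theorems are proved for it, each by its own procedure for cutting a tree into pieces; on the right, this involves sorting the vertices, and the factors of their decorations, according to everything that lies above them. The results are then transferred to $\PL_\calC$ using refinement of the partial orders defined by trees.

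In this note, we replace these stages by an induction on arity. The idea is visible on exponential generating series. If $b,c,q,p$ are the series of $\B,\calC,\PL_\B,\PL_\calC$, then $q=t\,b(q)$ and $p=t\,c(p)$. The equations $p=q\circ g$ and $p=g\circ q$ therefore give, respectively,
\[
g=t\,\frac{c(p)}{b(p)}\qquad\text{and}\qquad g=t\,\frac{c(g)}{b(t)} .
\]
The hypotheses of the two criteria allow one to perform these two divisions for species, and we take the results as the definitions of the generators. Both are shown to be free generators by one observation, Proposition~\ref{prop:criterion}: an operadic composition is bijective in arity $n$ if a certain product of forests is bijective in arity $n-1$.

Several ingredients come from earlier work. Our generators are those of \cite{DF}, described by equations, and the calculation of decorations in Proposition~\ref{prop:root} is that of \cite[Prop.~5]{DF}, which we reprove. The grading by the number of edges at the root was used by Foissy \cite[Sec.~3.1]{F} for free brace algebras, where it gives the spanning property, and independence follows from $\NAP$-algebras and a dimension count. A filtration near the root is also combined with induction on arity in the homological study of the pre-Lie operad over the Lie operad in \cite{DFC}. The proof in Sections~\ref{sec:forests} and~\ref{sec:main} takes from the literature only the construction of the operad $\PL_\calC$ and the basic rules for species recalled below. Section~\ref{sec:appl} contains applications and is not needed for that proof.

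We work over a field $\kk$ of characteristic zero; vector spaces may be graded, with Koszul signs left implicit. Our references for species and operads are \cite{AM,LV}. We write $\X$ for the singleton species, $\cdot$ for the Cauchy product and $\circ$ for composition, in which the inner species always vanishes in arity zero. A \emph{Cauchy monoid} is a monoid for the product $\cdot$, and $\Sym(\M)=\uCom\circ\M$ is the free commutative one. We use associativity of composition and the standard identifications
\begin{equation}\label{eq:rules}
\begin{gathered}
(\M\cdot\N)\circ\calG=(\M\circ\calG)\cdot(\N\circ\calG),\\
\Sym(\M)\circ\calG=\Sym(\M\circ\calG),\qquad \Sym(\M\oplus\N)=\Sym(\M)\cdot\Sym(\N).
\end{gathered}
\end{equation}
Note that the arity $n$ components of $\M\cdot\calG$ and $\M\circ\calG$ involve only the components of $\M$ and $\calG$ of arity at most $n$.

\section{The monoid of enriched forests and its algebraic properties}\label{sec:forests}

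We begin with the definitions needed to state the theorem, with the conventions of \cite[Sec.~3]{DF}. A cooperad $\calC$ has a decomposition map $\Delta_T\colon\calC(I)\to\bigotimes_v\calC(\In_T(v))$ for each rooted tree $T$ with the set of free inputs $I$. Here $\In_T(v)$ is the possibly empty set of inputs of the vertex $v$. Coassociativity means that these maps may be computed in stages.

\begin{definition}
A \emph{Hopf cooperad} is a cooperad $\calC$ in unital associative algebras; in particular, all maps $\Delta_T$ preserve products and units. It is \emph{connected} if $\calC(\varnothing)=\kk$.
\end{definition}

Let $\calC$ be a connected Hopf cooperad. For finite sets $I\subset N$, take the corolla with inputs $N$ and close each input outside $I$ by a vertex without inputs. Decomposition along this tree is a homomorphism of unital algebras
\[
\iota\colon\calC(I)\to\calC(N)\otimes\calC(\varnothing)^{\otimes(N\setminus I)}=\calC(N).
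\]
For $c\in\calC(I)$ and $d\in\calC(J)$, put $cd:=\iota(c)\iota(d)\in\calC(I\sqcup J)$. The maps $\iota$ are transitive by coassociativity, so both bracketings of $cde$ equal $\iota(c)\iota(d)\iota(e)$. We obtain a Cauchy monoid $\calC^\bullet$ with the unit $1\in\calC(\varnothing)$; compare \cite{LP} and \cite[Prop.~3]{DF}.

\begin{definition}[{\cite[Sec.~3.1.2]{CW}}]
The operad $\PL_\calC$ is spanned by rooted trees $T$ with labelled vertices and no free inputs, each vertex $v$ being decorated, multilinearly, by an element of $\calC(\In_T(v))$. The composition $T\circ_iS$ is a sum over all maps $f$ from $\In_T(i)$ to the set of vertices of $S$. In the term indexed by $f$, the vertex $i$ is replaced by $S$, and each edge $e\in\In_T(i)$ is attached to $f(e)$. The other vertices of $T$ keep their decorations. If $c$ decorates $i$ and $d_v$ decorates the vertex $v$ of $S$, the vertices of $S$ receive the decoration
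\[
\Delta_{S_f}(c)\,\Big(\bigotimes_v\iota(d_v)\Big)\ \in\ \bigotimes_v\calC\big(\In_S(v)\sqcup f^{-1}(v)\big),
\]
where $S_f$ is the tree $S$ with free inputs $f^{-1}(v)$ added at each vertex $v$.
\end{definition}

From now on, we write $\calP=\PL_\calC$, and denote by $\gamma$ the composition $\calP\circ\calP\to\calP$ and its restrictions.

\begin{definition}
The species of \emph{enriched forests} is $\F:=\calC\circ\calP$. It is spanned by the elements $(c;T_1,\dots,T_k)$ with $c\in\calC(k)$ and $T_i\in\calP$, and is graded by the number $k$, called the \emph{width}. By \eqref{eq:rules}, it is a Cauchy monoid:
\[
(c;T_1,\dots,T_k)\,(d;S_1,\dots,S_l)=(cd;T_1,\dots,T_k,S_1,\dots,S_l).
\]
\end{definition}

For a forest $a=(c;T_1,\dots,T_k)$, let $x[a]$ be the tree with the branches $T_1,\dots,T_k$ whose root is labelled $x$ and decorated by $c$. This identifies
\[
\calP=\X\cdot\F,
\]
and we define the width of $x[a]$ to be that of $a$. Substitution of trees into the vertices of a forest is the map $\rho:=\calC\circ\gamma\colon\F\circ\calP\to\F$, which preserves the width.

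\begin{proposition}\label{prop:root}
Let $a$ and $b$ be forests of widths $k$ and $l$, and let $t$ be a family of trees indexed by the vertices of $a$. Substituting $y[b]$ for the root of $x[a]$ and $t$ for its other vertices, we get
\[
\gamma(x[a];y[b],t)=y[\rho(a;t)\,b]+(\text{trees of width less than }k+l).
\]
\end{proposition}

\begin{proof}
An insertion at a non-root vertex changes only the branch containing that vertex, so inserting $t$ first gives $x[\rho(a;t)]$. It remains to compute $x[a']\circ_xy[b]$ for a forest $a'$ of width $k$. Let $c\in\calC(I)$ and $d\in\calC(J)$ be the decorations of $x$ and $y$.

The term indexed by $f$ has width $l+|f^{-1}(y)|$, which is less than $k+l$ unless $f$ sends all of $I$ to $y$. For that $f$, we may decompose $c$ by first forming $\iota(c)\otimes1^{\otimes J}\in\calC(I\sqcup J)\otimes\calC(\varnothing)^{\otimes J}$, and then decomposing the factors $1$ along the trees of $b$. Decomposition maps preserve units, so the result is $\iota(c)$ at $y$ and $1$ at the other vertices. Thus $y$ receives the decoration $\iota(c)\iota(d)=cd$ and all other decorations are unchanged, which gives $y[a'b]$.
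\end{proof}

\begin{example}
For $\calC=\uAss^*$, forests are sequences of planar trees, multiplied by shuffling. If $u$ and $v$ are single vertices, then $x[u]\circ_xy[v]=y[u,v]+y[v,u]+y[v[u]]$. The first two terms form the shuffle product, and the last one has smaller width.
\end{example}

The next result is the step of our induction.

\begin{proposition}\label{prop:criterion}
Let $\calU,\V\subset\F$ be subspecies graded by width, so that $\X\cdot\calU$ and $\X\cdot\V$ are subspecies of $\calP$. If the map
\[
m\colon\big(\calU\circ(\X\cdot\V)\big)\cdot\V\to\F,\qquad u\otimes b\mapsto\rho(u)\,b,
\]
is bijective in arity $n-1$, then $\gamma\colon(\X\cdot\calU)\circ(\X\cdot\V)\to\calP$ is bijective in arity $n$.
\end{proposition}

\begin{proof}
By \eqref{eq:rules}, the rule $(x[a];y[b],t)\mapsto y\otimes(a;t)\otimes b$ identifies
\[
(\X\cdot\calU)\circ(\X\cdot\V)=\X\cdot\big(\calU\circ(\X\cdot\V)\big)\cdot\V .
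\]
Grade this species by the sum of the widths of $a$ and $b$, and grade $\calP=\X\cdot\F$ by width. In arity $n$, the degrees lie between $0$ and $n-1$, and the map $\X\cdot m$ is bijective and preserves the degree. By Proposition~\ref{prop:root}, the difference $\gamma-\X\cdot m$ lowers the degree. Hence $(\X\cdot m)^{-1}\gamma$ is the identity plus a nilpotent map, and is invertible.
\end{proof}

\section{The enriched pre-Lie operad and its module structures}\label{sec:main}

We can now prove the theorem of Dotsenko and Foissy.

\begin{theorem}[{\cite[Th.~3]{DF}}]\label{th:main}
Let $\phi\colon\B\to\calC$ be a map of connected Hopf cooperads, and let all module structures be those induced by $\phi$.
\begin{enumerate}
\item If $\calC^\bullet$ is a free left $\B^\bullet$-module, then $\PL_\calC$ is a free left $\PL_\B$-module.
\item If $\B^\bullet$ is a free commutative Cauchy monoid and $\calC^\bullet$ is a free right $\B^\bullet$-module, then $\PL_\calC$ is a free right $\PL_\B$-module.
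\end{enumerate}
\end{theorem}

\begin{proof}
By connectedness, a species of free generators of the module $\calC^\bullet$ contains $1\in\calC(\varnothing)$, so $\phi$ is injective in both cases. We regard $\B$ as a subspecies of $\calC$, and
\[
\Q:=\PL_\B=\X\cdot(\B\circ\Q)
\]
as a suboperad of $\calP$.

\smallskip
\textsl{The left module.} Write $\calC=\B\cdot\calL$, where $\calL\subset\calC$ is a species of free generators, and put
\[
\calG:=\X\cdot(\calL\circ\calP).
\]
Apply Proposition~\ref{prop:criterion} to $\calU=\B\circ\Q$ and $\V=\calL\circ\calP$. Then $\gamma$ is the map of left $\Q$-modules $\Q\circ\calG\to\calP$, and $m$ is the composite
\begin{equation}\label{eq:left}
\big(\B\circ(\Q\circ\calG)\big)\cdot(\calL\circ\calP)\xrightarrow{\ (\B\circ\gamma)\cdot\id\ }(\B\circ\calP)\cdot(\calL\circ\calP)=(\B\cdot\calL)\circ\calP=\F .
\end{equation}
If $\gamma$ is bijective in all arities less than $n$, then \eqref{eq:left} is bijective in arity $n-1$, so $\gamma$ is bijective in arity $n$. Since $\Q\circ\calG$ and $\calP$ vanish in arity zero, $\gamma$ is an isomorphism by induction.

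\smallskip
\textsl{The right module.} Write $\calC=\R\cdot\B$ and $\B=\Sym(\Y)$, where $\R\subset\calC$ and $\Y\subset\B$ are species of free generators; by connectedness, $\Y(\varnothing)=0$. Let $\calG\subset\calP$ be any subspecies containing the species $\X$ of one-vertex trees. Then $\Y\circ\calG=\Y_\calG\oplus\Y$, where $\Y=\Y\circ\X$ is spanned by the forests of one-vertex trees, and $\Y_\calG$ by the forests containing a larger tree. By \eqref{eq:rules},
\begin{equation}\label{eq:divide}
\calC\circ\calG=(\R\circ\calG)\cdot\Sym(\Y_\calG\oplus\Y)=\W_\calG\cdot\B,\qquad\text{where}\quad\W_\calG:=(\R\circ\calG)\cdot\Sym(\Y_\calG).
\end{equation}
Here $\B=\B\circ\X$, and the identifications are given by the product of $\F$. In particular, $\W_\calG$ is a subspecies of $\F$ graded by width. We have $\W_\calG(0)=\kk$, and $\W_\calG(n-1)$ depends only on $\calG(1),\dots,\calG(n-1)$. Therefore the equation
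\[
\calG=\X\cdot\W_\calG
\]
defines a subspecies $\X\subset\calG\subset\calP$ by recursion on arity.

For this $\calG$, apply Proposition~\ref{prop:criterion} to $\calU=\W_\calG$ and $\V=\B\circ\Q$. Then $\gamma$ is the map of right $\Q$-modules $\calG\circ\Q\to\calP$, and $m$ is the composite
\begin{equation}\label{eq:right}
(\W_\calG\circ\Q)\cdot(\B\circ\Q)=(\W_\calG\cdot\B)\circ\Q=\calC\circ(\calG\circ\Q)\xrightarrow{\ \calC\circ\gamma\ }\calC\circ\calP=\F .
\end{equation}
Indeed, $\calC\circ\gamma$ is a map of Cauchy monoids which restricts to $\rho$ on $\W_\calG\circ\Q$ and to the inclusion on $\B\circ\X\circ\Q=\B\circ\Q$. If $\gamma$ is bijective in all arities less than $n$, then \eqref{eq:right} is bijective in arity $n-1$, so $\gamma$ is bijective in arity $n$. As before, $\gamma$ is an isomorphism by induction.
\end{proof}

\section{Applications and further directions}\label{sec:appl}

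\subsection{Freeness without commutativity}

Apart from injectivity of $\phi$, the hypotheses of Theorem~\ref{th:main}(2) served only to produce the factorisation $\calC\circ\calG=\W_\calG\cdot\B$. Such a factorisation often exists for a different reason. We obtain it by adapting the argument of Milnor and Moore \cite[Th.~4.4]{MM} for freeness over a Hopf subalgebra. The use of a binary operation to produce a coproduct goes back to \cite{LP} and \cite[Prop.~6]{DF}.

\begin{proposition}\label{prop:auto}
Let $\B\subset\calC$ be connected Hopf cooperads. Suppose that $\B(1)=\kk$, and that there is a linear form $\lambda$ on $\calC(\{1,2\})$ for which $\lambda\iota$ is the counit of $\calC(\{1\})$. Then $\PL_\calC$ is a free left $\PL_\B$-module and a free right $\PL_\B$-module.
\end{proposition}

\begin{proof}
Consider the decomposition maps $\Delta_{I,J}\colon\calC(I\sqcup J)\to\calC(\{1,2\})\otimes\calC(I)\otimes\calC(J)$, and put $\delta_{I,J}=(\lambda\otimes\id\otimes\id)\Delta_{I,J}$. The map $\Delta_{I,J}$ is multiplicative, and for $H\subset I\sqcup J$ coassociativity gives
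\[
\Delta_{I,J}\,\iota=(\id\otimes\iota\otimes\iota)\,\Delta_{I\cap H,J\cap H}\quad\text{on }\calC(H).
\]
Consequently, for $b\in\B(H)$ and $c\in\calC((I\sqcup J)\setminus H)$:
\begin{enumerate}
\item[(a)] the element $\delta_{I,J}(cb)$ belongs to $\big(\calC(I\setminus H)\,\B(I\cap H)\big)\otimes\calC(J)$;
\item[(b)] if $H=J$, then $\delta_{I,J}(cb)=c\otimes b$.
\end{enumerate}
To see (b), let $\sum c'\otimes c''\in\calC(1)\otimes\calC(I)$ be the decomposition of $c$. Then $\Delta_{I,J}\iota(c)=\sum\iota(c')\otimes c''\otimes1$. Similarly, $\Delta_{I,J}\iota(b)=1\otimes1\otimes b$, since $\B(1)=\kk$. It remains to multiply these elements and apply $\lambda$.

For disjoint finite sets $K$ and $N$, consider the span in $\calC(K\sqcup N)$ of the products $cb$ with $b\in\B(H)$ and $\varnothing\ne H\subset N$. By Maschke's theorem, we can choose complements $W(K,N)$ of these spans compatibly with bijections of $K$ and of $N$. Let $\pi$ denote the projections onto these complements. We claim that the product map
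\begin{equation}\label{eq:MM}
\bigoplus_{H\subset N}W(K,N\setminus H)\otimes\B(H)\to\calC(K\sqcup N)
\end{equation}
is bijective. It is surjective by induction on $|N|$. Suppose that $\sum_Hz_H$ is a nonzero element of its kernel, and let $J$ be minimal for inclusion with $z_J\neq0$. Apply $(\pi\otimes\id)\delta_{K\sqcup(N\setminus J),J}$ to its image. The terms with $H\not\subset J$ vanish by (a), and the term with $H=J$ gives $z_J$ by (b). Hence $z_J=0$, a contradiction.

Now let $\X\subset\calG\subset\calP$. A forest in $\calC\circ\calG$ consists of a set $N$ of one-vertex trees, a set $K$ of larger trees, and a decoration in $\calC(K\sqcup N)$. Let $\W_\calG$ be spanned by the forests whose decoration lies in $W(K,N)$. It is graded by width, $\W_\calG(0)=\kk$, and $\W_\calG(n-1)$ depends only on $\calG(1),\dots,\calG(n-1)$. By \eqref{eq:MM}, we have $\calC\circ\calG=\W_\calG\cdot\B$. With this in place of \eqref{eq:divide}, the proof of Theorem~\ref{th:main}(2) gives freeness on the right.

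Finally, our assumptions are preserved when all algebras $\B(I)$ and $\calC(I)$ are replaced by their opposites. The case $K=\varnothing$ of \eqref{eq:MM} then shows that $\calC^\bullet$ is a free left $\B^\bullet$-module, and Theorem~\ref{th:main}(1) applies.
\end{proof}

\begin{corollary}\label{cor:reduced}
If $\calC$ is a connected Hopf cooperad with $\calC(1)=\kk$, then $\PL_\calC$ is free on the left and on the right over $\PL_\B$ for every Hopf subcooperad $\B\subset\calC$.
\end{corollary}

\begin{proof}
If $\calC(2)\ne0$, apply Proposition~\ref{prop:auto} to a linear form with $\lambda(1)=1$. If $\calC(2)=0$, then $\calC(n)=0$ for all $n\ge2$ because the maps $\iota$ preserve units, and so $\B=\calC$.
\end{proof}

We do not know whether the assumption that $\B^\bullet$ is free commutative can be removed from Theorem~\ref{th:main}(2) in general.

\subsection{The brace operad}

Corollary~\ref{cor:reduced} applies to $\uCom^*\subset\uAss^*$. It recovers the freeness of the brace operad $\Br$ over $\PL$ on either side \cite[Th.~4]{DF}, without any structure theorem for shuffle algebras. By \cite[Th.~3.1]{DT}, a right module isomorphism $\Br\cong\calG\circ\PL$ implies that the universal enveloping brace algebra of a pre-Lie algebra $L$ is naturally isomorphic to $\calG(L)$ as a vector space. Since $\calG\cdot\uCom^*\cong\X\cdot(\uAss^*\circ\calG)$, the exponential generating series $g$ of $\calG$ satisfies
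\[
g(1-g)=te^{-t},
\]
and the dimensions of $\calG(1),\calG(2),\dots$ are $1,0,3,20,205,\dots$

\end{document}
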